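\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\title{Recurrence of Random Rotor Configurations\\ on Symmetric Planar Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\textbf}
\DeclareMathOperator{\inn}{in}

\newcounter{mycount}
\newenvironment{ilist}{\begin{list}{\rm(\roman{mycount})}%
   {\usecounter{mycount}\labelwidth=1cm\itemsep 0pt}}{\end{list}}

\begin{document}
\maketitle

\begin{abstract}
We show that the clockwise rotor walk with independent uniform initial rotors
is recurrent on every doubly periodic plane graph that has a rotational
symmetry and a mirror symmetry. There is no restriction on the degrees, and
the triangular and kagome lattices are included. On $\Z^2$ we obtain
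recurrence for every i.i.d.\ law of the rotors with mean zero.
\renewcommand{\thefootnote}{}
\footnotetext{Key words: rotor walk, Eulerian walker, recurrence, planar
lattice.}
\end{abstract}

\section{Introduction}

By a \df{planar lattice} we mean a connected simple graph $G$ drawn in the
plane, with non-crossing polygonal edges, that is invariant under a rank-two
lattice of translations and has finitely many orbits of vertices and edges.
Every vertex carries a \df{rotor}, which points along one of its edges. In the
\df{rotor walk}, a particle repeatedly turns the rotor at its location to the
next edge in clockwise order, and then crosses that edge. The walk is
\df{recurrent} if it visits every vertex infinitely often. Otherwise it visits
every vertex finitely often, and is \df{transient}.

Angel and Holroyd \cite{ah} showed that both behaviours occur on every planar
lattice, for suitable initial rotors. They also showed that recurrence depends
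neither on the starting vertex nor on any finite set of rotors. When the
initial rotors are independent, recurrence therefore has probability $0$ or
$1$. The natural question is whether, as in P\'olya's theorem, a typical
configuration in two dimensions is recurrent. The model with uniformly random
rotors goes back to Priezzhev, Dhar, Dhar and Krishnamurthy \cite{pddk}, and
the question is posed for $\Z^2$ in \cite{fglp}.

Recurrence for uniform rotors was proved on two directed lattices in
\cite{flp}, and on the Sierpi\'nski gasket in \cite{ks}. Recently Bou-Rabee and
Peres \cite{bp} proved it on $\Z^2$ and on graphs of maximum degree three. On
$\Z^2$ and on periodic graphs of maximum degree three they also obtained a
shape theorem, and allowed small perturbations of the uniform law. Their
method is to show that the \emph{live paths} of \cite{ah-trees} do not
percolate, by comparison with a critical branching process or with critical
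bond percolation. These comparisons are specific to the graphs in question.
They also constructed a planar lattice on which the walk is transient.

We prove that symmetry alone is enough for recurrence.

\begin{thm}\label{T:uniform}
Suppose that a planar lattice is invariant under a non-trivial rotation and
under a reflection. If the initial rotors are independent and uniform, then
the rotor walk is almost surely recurrent.
\end{thm}

Theorem~\ref{T:uniform} covers every lattice with two non-parallel mirror
lines, and so all the Archimedean lattices except the snub hexagonal one. To
our knowledge it is new for the triangular and kagome lattices. The rotation
cannot be omitted, since the transient example of \cite{bp} ($\Z^2$ with many
leaves attached to the north-west of each vertex) has a mirror line.

The method is not tied to the uniform law. On the square lattice it gives the
following counterpart of the recurrence of centred random walks.

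\begin{thm}\label{T:z2}
On $\Z^2$, let the initial rotors be independent and identically distributed
unit vectors with mean zero. Then the rotor walk is almost surely recurrent.
\end{thm}

Simple random walk on a planar lattice makes on average of order $\log r$
returns before reaching distance $r$. The rotor walk does at least as well.

\begin{thm}\label{T:log}
In Theorem~\ref{T:uniform}, suppose that the rotation has order at least $3$.
There is $c>0$ such that, for all large $r$, the expected number of returns to
the starting vertex before reaching distance $r$ is at least $c\log r$.
\end{thm}

The reflection is needed only to identify the two senses of rotation. In the
\df{backward walk}, the particle first follows the rotor at its location and
then turns that rotor one step anticlockwise (compare the antiparticles of
\cite{glpz}). For uniform rotors it has the law of the anticlockwise rotor
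walk.

\begin{thm}\label{T:general}
On a planar lattice, let the initial rotors be independent. Suppose that the
graph and the law of the rotors are invariant under a rank-two lattice of
translations and under a rotation of order $m\geq2$. If $m=2$, suppose also
that, for each strip and each starting vertex, the rotor walk almost surely
leaves the strip. Then at least one of the rotor walk and the backward walk is
almost surely recurrent.
\end{thm}

The condition on strips cannot be dropped: on $\Z^2$, let the rotors point
north in even columns and south in odd columns. Then the backward walk follows
its column to infinity, and so does the rotor walk, zigzagging within two
adjacent columns.

Here is an outline of the proof. The recurrent configurations of \cite{ah} are
built from \emph{reflecting boundaries}. We show that a chain of rotor walks,
each stopped on hitting another, acts as a thick reflecting boundary. Symmetry
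lets us build long open chains with probability bounded below at large scales.
If the walk is transient, then two such chains can confine it to a narrow
corridor. Three independent confined walks form a triangle. It remains to
realize the three walks in a single rotor configuration. We do this by a fixed
point argument that uses the fact that three is odd. No correlation inequality
or percolation threshold is involved. The argument does not give the shape
theorem or the range exponent of \cite{bp}.

\section{Reflectors}

In this section the initial rotors are fixed. Let $d_x$ be the degree of $x$.
For $k\in\Z$, let $e_x(k)$ be the directed edge indicated by the rotor at $x$
after $k$ clockwise steps. The rotor walk leaves $x$ along
$e_x(1),e_x(2),\dots$, and the backward walk along $e_x(0),e_x(-1),\dots$.

To a finitely supported integer function $w$ on the vertices we associate the
formal sum of directed edges
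\[
f_w:=\sum_x\sum_{k=1}^{w(x)}e_x(k),
\]
where the inner sum means $-\sum_{k=w(x)+1}^0e_x(k)$ if $w(x)<0$. Let
$\inn_w(x)$ be the total coefficient in $f_w$ of the edges entering $x$. We
say that $w$ is \df{balanced} at $x$ if $\inn_w(x)=w(x)$.

A \df{reflector} for a finite set $S$ is a function $w\geq0$ that is balanced
everywhere and has $w(x)=d_x$ for all $x\in S$. A \df{backward reflector} is
defined in the same way from the exits of the backward walk. A reflecting
boundary in the sense of \cite{ah} is the case in which $f_w$ consists of both
orientations of the edges incident to $S$.

The next lemma is a standard form of the least action principle.

\begin{lemma}\label{least}
Let $w\geq0$. Run the rotor walk from $o$ until it first stands at a vertex
$x$ that it has already left $w(x)$ times. If $w$ is balanced at $x$, then
$x=o$ and the walk has made exactly $w(o)$ returns.
\end{lemma}

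\begin{proof}
All steps so far are counted in $f_w$, so $x$ has been entered at most
$\inn_w(x)=w(x)$ times. The number of entries is $w(x)+1$ if $x\neq o$, and
$w(x)$ if $x=o$.
\end{proof}

As in \cite{flp}, we divide the walk from $o$ into \df{excursions}, each
comprising $d_o$ returns to $o$. The \df{odometer} counts the departures made
so far from each vertex. At the end of an excursion it is balanced everywhere.

\begin{lemma}\label{next}
Let $u$ be the odometer at the start of an excursion from $o$. Let $w\geq0$
satisfy $w(x)=d_x$ at $o$ and on the support of $u$. Then the excursion
eventually ends or arrives at a vertex where $w$ is not balanced, and until
then it stays in the support of $w$. In particular, if every finite set has a
reflector then the walk is recurrent.
\end{lemma}

\begin{proof}
A full turn of a rotor uses each edge once, so $f_{u+w}=f_u+f_w$. Hence $u+w$
has the same support as $w$, and is balanced wherever $w$ is. Apply
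Lemma~\ref{least} to $u+w$. When $w$ is a reflector the excursion must end,
and the last claim follows by induction.
\end{proof}

Both lemmas apply equally to the backward walk.

A \df{piece} is an initial segment $(x_0,\dots,x_t)$, with $t\geq1$, of the
rotor walk started at some vertex $x_0$ in the initial configuration. Its
\df{trace} is $\{x_0,\dots,x_{t-1}\}$ and its \df{tip} is $x_t$. The \df{last
exit} of a vertex of the trace is the directed edge by which the piece last
leaves it. Following last exits from any vertex of the trace leads to the tip
along a self-avoiding path. A \df{family} is a finite collection of pieces
with pairwise disjoint traces.

The following lemma is where we use the clockwise order. It adapts the
reversal of planar rotor cycles, for which see \cite{pps,hlmppw,ccg,ppp}.

\begin{lemma}\label{barrier}
Consider a family and an oriented polygonal Jordan curve $J$. Let $\Gamma$ be
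the set of last exits that lie in $J$ and agree with its orientation, and let
$Z$ be the closure of the remainder of $J$. Call a vertex \df{clean} if none
of its edges meets $Z$. Let $S$ be the set of clean vertices that are inside
$J$ and in no trace. Let $U$ be the union of $J$, its inside, and the traces.
\begin{ilist}
\item If $J$ is clockwise, there is $w\geq0$, supported in $U$, with
$w(x)=d_x$ on $S$, that is balanced at every clean vertex whose neighbours are
clean. In particular, if $Z=\emptyset$ then $w$ is a reflector for $S$.
\item If $J$ is anticlockwise and $Z=\emptyset$, then $S$ has a backward
reflector supported in $U$.
\end{ilist}
\end{lemma}

\begin{proof}
Let $u$ be the sum of the odometers of the pieces. Since the traces are
disjoint, $f_u$ is the sum of all their steps. In each piece take the path of
last exits from the start to the tip, and let $\Pi$ be the set of edges of
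these paths. Then $F_0:=f_u-\sum_{e\in\Pi}e$ is a circulation: it has equal
inflow and outflow at each vertex. Let $I$ be the sum of both orientations of
all edges whose interiors lie inside $J$. Write $\bar e$ for the reversal of
$e$.

For (i), consider the non-negative circulation
\[
F:=F_0+I+\sum_{e\in\Gamma\cap\Pi}(e+\bar e),
\]
and let $w(x)$ be its outflow at $x$. We claim that $F$ and $f_w$ agree on the
edges leaving any clean vertex $x$. If $x$ is outside $J$, then $F$ contains
the first $u(x)$ exits from $x$, possibly without the last. If $x$ is inside
$J$, it contains one full turn in addition. If $x$ is on $J$, then $J$ enters
$x$ by an edge $e'\in\Gamma$ and leaves by $e_x(u(x))$. In this case $F$
contains the first $u(x)$ exits, the edges from $x$ to the right of $J$, and
possibly $\bar e'$. These are consecutive in the clockwise order. This proves
the claim, and (i) follows.

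For (ii), consider instead the circulation
\[
F:=F_0-I-\sum_{e\in\Gamma\setminus\Pi}(e+\bar e),
\]
and again let $w$ be its outflow. At a vertex $x$ of $J$ we have subtracted
from $f_u$ the edge $e_x(u(x))$, the edges to the left of $J$, and possibly
$\bar e'$. These are consecutive in the anticlockwise order. Treating the
other vertices as before, we get $F=f_w$. Thus $w$ is balanced everywhere, and
$w(x)=-d_x$ on $S$. Put $w':=\min(w,0)$. Since $\inn_w$ is increasing in $w$,
we have $\inn_{w'}\leq\min(\inn_w,0)=w'$. The two sides have the same sum over
all vertices, so they are equal. Therefore $-w'$ is the required backward
reflector.
\end{proof}

\section{Rings}

From now on the rotors are independent. By \df{independent walks} we mean
rotor walks run in independent copies of the initial configuration.

\begin{lemma}\label{transfer}
Fix starting vertices, and a set $\mathcal F$ of tuples of finite paths from
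these vertices, each tuple having pairwise disjoint traces. Say that a tuple
occurs if each of its paths is an initial segment of the corresponding walk.
The expected number of tuples in $\mathcal F$ that occur is the same for
independent walks as for walks that each use one common initial configuration.
\end{lemma}

\begin{proof}
Whether a given path is an initial segment of the walk depends only on the
rotors in its trace. So each tuple has the same probability in both models.
\end{proof}

Lemma~\ref{transfer} gives a lower bound on a probability when only boundedly
many tuples can occur at once. This is automatic for walks that are run and
stopped one after another. A closed chain has no first member, and for it we
use the next lemma.

Let $X^1,X^2,X^3$ be any infinite paths, indexed modulo $3$. A \df{ring} is a
triple of times $t_i\geq1$ such that the sets $S_i:=X^i[0,t_i)$ are pairwise
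disjoint, and either $X^i_{t_i}\in S_{i+1}$ for all $i$, or
$X^i_{t_i}\in S_{i-1}$ for all $i$.

\begin{lemma}\label{ring}
Any three paths have at most two rings. Suppose that there are sets $T_i$ with
$T_1\cap T_2\cap T_3=\emptyset$, and times $\alpha_i<\beta_i$, such that for
each $i$:
\begin{ilist}
\item $X^i[0,\beta_i]\subseteq T_i$;
\item $X^i[0,\alpha_i]$ is disjoint from $T_{i+1}$;
\item $X^i[0,\beta_i]$ meets $X^{i+1}[0,\alpha_{i+1}]$.
\end{ilist}
Then there is a ring with $t_i\leq\beta_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $g_i(t)$ be the first time that $X^i$ is in $X^{i+1}[0,t)$, allowing the
value $\infty$. Each $g_i$ is non-increasing, and hence so is
$g:=g_1\circ g_2\circ g_3$. A ring of the first kind satisfies
$t_i=g_i(t_{i+1})$. It is therefore determined by $t_1$, which is a fixed
point of $g$. A non-increasing map has at most one fixed point. The same
argument applies to rings of the second kind.

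Under (i)--(iii), $g_i$ maps the integers in $(\alpha_{i+1},\beta_{i+1}]$ into
$(\alpha_i,\beta_i]$. If $g$ has a fixed point in $(\alpha_1,\beta_1]$, we
obtain a ring of the first kind. Otherwise this interval contains consecutive
integers $t_1,t_1+1$ with
\begin{equation}\label{jump}
g(t_1+1)\leq t_1<g(t_1).
\end{equation}
Let $h_i(s)$ be the first time that $X^{i+1}$ is in $X^i[0,s]$. Then
$g_i(t)\leq s$ if and only if $t>h_i(s)$. Put $t_2:=h_1(t_1)$ and
$t_3:=h_2(t_2)$. For $t\in(\alpha_1,\beta_1]$,
\[
g(t)\leq t_1\iff g_2(g_3(t))>t_2\iff g_3(t)\leq t_3\iff t>h_3(t_3).
\]
So \eqref{jump} gives $t_2<\beta_2$, $t_3<\beta_3$ and $h_3(t_3)=t_1$. Thus,
for each $i$, the path $X^{i+1}$ first meets $X^i[0,t_i]$ at time $t_{i+1}$.
In particular the sets $S_i$ are disjoint, and
$X^{i+1}_{t_{i+1}}\in T_i\cap T_{i+1}$. This vertex differs from
$X^i_{t_i}\in T_{i-1}\cap T_i$, so it lies in $S_i$. We have found a ring of
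the second kind.
\end{proof}

\section{Needles and walls}\label{S:walls}

All four theorems will be deduced from Proposition~\ref{main} below. We first
fix the setting. The graph and the law of the rotors are invariant under a
rank-two lattice of translations and a non-trivial rotation. Let $\Lambda$ be
the lattice of all translations preserving both, and let $k$ be the number of
$\Lambda$-orbits of vertices. The rotation permutes these orbits, and has
order $2$, $3$, $4$ or $6$. After replacing it by a power, we may assume that
its linear part $R$ either has order $3$ or equals $-1$.

Let $A_n$ be linear maps of the plane with positive determinant and
$\|A_n\|\to0$. If $R$ has order $3$, we require them to be scalars. Throughout
this section we work in the rescaled drawing $A_nG$, put
$\Lambda_n:=A_n\Lambda$, and regard walks as continuous curves along the
edges. Rounding a time to an integer, or a translation to $\Lambda_n$, moves
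points by $o(1)$ as $n\to\infty$. All our constructions leave room for such
errors, and we will usually not mention them.

To start a \df{walker at} a point $p$ of the plane, choose one of the $k$
orbits uniformly at random, and run the rotor walk from a nearest vertex to
$p$ in that orbit. Its displacement from its starting vertex is a random curve
$\xi$. The law of $\xi$ does not depend on $p$, and is invariant under $R$.
The curve is unbounded, whether the walk is recurrent or transient. Let $D_r$
be the disc of radius $r$ about $0$, and let $\xi[r]$ be the part of $\xi$ up
to its first visit to $\partial D_r$. Write $p\times q$ for the determinant of
two vectors. For a unit vector $v$, define
\[
B(v,L,H):=\{p:\ |p\cdot v|\leq L,\ |p\times v|\leq H\}.
\]
The two sides of this box perpendicular to $v$ are its \df{ends}, and the
other two are its \df{flanks}.

Events depend on $n$, while all points, directions and lengths that we choose
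are independent of $n$. To avoid passing repeatedly to subsequences, fix a
non-principal ultrafilter on the positive integers. An event is
\df{negligible} if its probability tends to $0$ along the ultrafilter, and
\df{substantial} otherwise. A finite union of negligible events is negligible,
and a finite intersection of independent substantial events is substantial.
When $R=-1$ we assume the following.
\begin{equation}\label{spread}
\begin{gathered}
\text{For every $v$, it is substantial that $\xi$ first leaves}\\
\text{$B(v,2,\tfrac12)$ through a flank.}
\end{gathered}
\end{equation}

\begin{prop}\label{main}
There exist $0<\epsilon<C$ for which at least one of the following events is
substantial.
\begin{ilist}
\item A walker at $0$ finishes an excursion after first leaving $D_\epsilon$
and before first leaving $D_C$.
\item The set of vertices in $D_\epsilon$ has a reflector or a backward
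reflector supported in $D_C$.
\end{ilist}
\end{prop}

We refer to these two statements, each for some $\epsilon$ and $C$, as
alternatives (i) and (ii).

Call $(v,L,H)$ a \df{needle} if it is substantial that $\xi$ first leaves
$B(v,L,H)$ through the end $\{p\cdot v=L\}$. In that case $(Rv,L,H)$ is also a
needle.

\begin{lemma}\label{triangle}
Let $v_1,v_2,v_3$ be the directions of the sides of an oriented triangle.
There is $\epsilon>0$ such that, if all three $(v_i,L,\epsilon L)$ are needles
for some $L$, then alternative {\rm(ii)} holds.
\end{lemma}

\begin{proof}
Take a triangle with incentre $0$ and vertices $q_i$, where
$q_i-q_{i-1}=\ell_iv_i$ and $\max_i\ell_i=L/2$. Start independent walkers
$X^i$ at $p_i:=q_{i-1}-Lv_i/4$, and let $T_i:=p_i+B(v_i,2L,2\epsilon L)$. Let
$\alpha_i$ and $\beta_i$ be the first times that $X^i$ has advanced by
$L/4+\ell_i/2$ and by $L$ in direction $v_i$. It is substantial that
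$X^i[0,\beta_i]\subseteq T_i$ for all $i$.

If $\epsilon$ is small, the hypotheses of Lemma~\ref{ring} hold on this event.
Indeed, $X^i[0,\beta_i]$ and $X^{i+1}[0,\alpha_{i+1}]$ cross the parallelogram
$T_i\cap T_{i+1}$ between different pairs of opposite sides, so by planarity
they share a vertex. The other hypotheses are clear. Hence it is substantial
that the independent walkers have a ring whose $i$th path lies in $T_i$. There
are never more than two rings. By Lemma~\ref{transfer}, such a ring therefore
exists in a common configuration with at least half this probability.

The three pieces of such a ring form a family. In each piece, follow last
exits from the tip that lands on it to its own tip. The three paths form a
Jordan curve $J$. Its $i$th part joins $T_{i-1}\cap T_i$ and $T_i\cap T_{i+1}$
within the convex set $T_i$. For small $\epsilon$, it follows that $J$
surrounds a fixed disc about $0$ that is disjoint from all the $T_i$. Apply
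Lemma~\ref{barrier} with $Z=\emptyset$.
\end{proof}

Call $(v,L,H)$ a \df{wall} if the following event is substantial: there is a
family with traces in the strip $\{|p\times v|\leq H\}$, whose last exits
contain a path in this strip from $\{p\cdot v\leq-L\}$ to $\{p\cdot v\geq L\}$.
This event depends only on the rotors in the strip. Call $v$ a \df{wall
direction} if there is $H$ such that $(v,L,H)$ and $(-v,L,H)$ are walls for
every $L$.

\begin{lemma}\label{confine}
Suppose that alternative {\rm(i)} fails. If $(v,L,H)$ and $(-v,L,H)$ are
walls, then at least one of $(\pm v,L/2,5H)$ is a needle.
\end{lemma}

\begin{proof}
Use coordinates in which $v$ points east. Translate the first wall event north
by $3H$ and the second south by $3H$. They are then independent, so their
intersection is substantial. On it, the two families together form a family.
Take a subarc of each path that crosses the slab $\{|p\cdot v|\leq0.9L\}$ and
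meets its boundary only at the endpoints. Join these arcs by two vertical
segments, to form a clockwise Jordan curve around $0$.

Let $w$ be given by Lemma~\ref{barrier}(i), and let
$\epsilon:=\min(H,L/4)$. Then $w(x)=d_x$ on $D_\epsilon$. Moreover $w$ is
balanced throughout $\{|p\cdot v|\leq0.8L\}$, and is supported in
$\{|p\times v|\leq4.5H\}$.

Start a walker at $0$ in the same initial configuration, and consider the
excursion during which it first leaves $D_\epsilon$. Except on a negligible
event, this excursion does not end before the walker leaves $B(v,L/2,5H)$. By
Lemma~\ref{next} the walker stays in the support of $w$ until then. So it
leaves through an end.
\end{proof}

It remains to construct walls. The next two lemmas are the tools.

\begin{lemma}\label{chain}
Let $X^0,\dots,X^K$ be independent walks, whose starting vertices may be
random but are independent of the rotors. Let $\beta_0$ be a stopping time for
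$X^0$. Suppose that on a substantial event there are times
$\alpha_j\leq\beta_j$ such that:
\begin{ilist}
\item $X^j[0,\alpha_j]$ is disjoint from $X^i[0,\beta_i]$ whenever $i<j$;
\item $X^j[0,\beta_j]$ meets $X^{j-1}[0,\alpha_{j-1}]$ for each $j\geq1$;
\item every $X^j[0,\beta_j]$ lies in $\{|p\times v|\leq H\}$, while
$X^K_0\cdot v\leq-L$ and $X^0[0,\beta_0]\subseteq\{p\cdot v\geq L\}$.
\end{ilist}
Then $(v,L,H)$ is a wall.
\end{lemma}

\begin{proof}
Stop $X^0$ at time $\beta_0+1$. For $j=1,\dots,K$ in turn, stop $X^j$ at the
first time $t_j$ that it is in the trace of an earlier stopped walk. On the
given event, induction shows that $\alpha_j<t_j\leq\beta_j$. The traces are
disjoint. Last exits lead from each trace to an earlier one, and hence from
$X^K_0$ to the trace of $X^0$. The stopping rule selects at most one tuple
from any $K+1$ paths. We may therefore condition on the starting vertices and
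apply Lemma~\ref{transfer}.
\end{proof}

Define the \df{area} of a subset of $\Lambda_n$ to be its cardinality times
the covolume of $\Lambda_n$. The area of the set of lattice points in a fixed
disc or rectangle converges to the usual area.

\begin{lemma}\label{area}
Fix $\eta,C>0$, and let $n$ be large. Let $\gamma,\gamma'$ be finite paths in
$A_nG$ whose displacements $s,s'$ have length at most $C$ and satisfy
$|s\times s'|\geq\eta$. Then the set of $\lambda\in\Lambda_n$ for which
$\gamma+\lambda$ meets $\gamma'$ has area at least $\eta/(2k^2)$.
\end{lemma}

\begin{proof}
Follow $\gamma$ until its last visit to the orbit of its first vertex, take
one step, and repeat. This cuts $\gamma$ into at most $k$ segments with
displacements in $\Lambda_n$, and at most $k$ single edges. Do the same for
$\gamma'$. By bilinearity, there are segments $\sigma$ of $\gamma$ and
$\sigma'$ of $\gamma'$ whose displacements satisfy
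$|a\times a'|\geq\eta/(2k^2)$.

For any $\lambda\in\Lambda_n$, the doubly infinite paths $\sigma+\lambda+\Z a$
and $\sigma'+\Z a'$ follow non-parallel lines, so they share a vertex. Hence
every coset of $\Z a+\Z a'$ in $\Lambda_n$ contains a translation of the
required kind. A set of coset representatives has area $|a\times a'|$.
\end{proof}

We will aim the final part of each walk at the initial part of the previous
one. For this to work, the two parts must not be parallel. Call a line $b$
through $0$ \df{flat} if there is $\delta>0$ such that, for every $H>0$, it is
substantial that $\xi[\delta]$ stays within distance $H$ of $b$. If $\R v$ is
flat, then for all sufficiently small $L$ and all $\epsilon\in(0,1)$, one of
$(\pm v,L,\epsilon L)$ is a needle.

In the next two lemmas we fix a line $b$, and assume that \emph{no other line
is flat}. When $R$ has order $3$, this implies that no line is flat. Call an
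event \df{rich} if, for every $\delta>0$, there is $H>0$ such that its
intersection with
\[
\{\xi[\delta]\text{ reaches distance $H$ from }b\}
\]
is substantial. A rich event has the same property with any other line in
place of $b$, since the other lines are not flat. If $b$ is not flat either,
then rich simply means substantial.

If a finite union of events is rich, then so is one of them. Consequently, if
a random point $Y$ lies in a fixed compact set on a rich event $\mathcal E$,
then there is a point $y$ such that $\mathcal E\cap\{|Y-y|<\epsilon\}$ is rich
for every $\epsilon>0$. We refer to this as \df{compactness}.

Given a norm $\|\cdot\|$, call a point $z$ \df{accessible} if, for every
$\epsilon>0$, it is a rich event that $\xi$ first reaches norm $\|z\|$ at a
point within distance $\epsilon$ of $z$.

\begin{lemma}\label{aim}
Fix a norm, which is Euclidean if $R$ has order $3$. If $\|z\|=1$ and $z$ is a
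limit of accessible points of norm less than $1$, then $z/|z|$ is a wall
direction.
\end{lemma}

\begin{proof}
Fix $K$, and let $r_0:=1/2$. Choose accessible points $z_1,\dots,z_K$ in turn,
with norms $r_j<1$, so that
\[
\|z_j-z\|<\min\Big\{\frac1{10K},\ \frac{1-r_{j-1}}2\Big\}.
\]
Then $r_0<r_1<\dots<r_K$. In the \emph{straight} construction put $a_j:=z_j$.
If $R$ has order $3$, we also use the \emph{zigzag} construction, in which
$a_j:=Rz_j$ for odd $j$ and $a_j:=R^2z_j$ for even $j$. In both cases the
$a_j$ are accessible. Let $p_0:=0$ and $p_j:=p_{j-1}-a_j$. We claim that
\begin{equation}\label{apart}
\|p_j-p_i\|>r_i\qquad\text{whenever }i<j.
\end{equation}
For $j=i+1$ the left side is $r_j$. For $j=i+2$ it is at least
$1-\|z_j-z\|-\|z_{j-1}-z\|>r_i$; in the zigzag case this uses $Rz+R^2z=-z$.
For $j\geq i+3$ it is at least $\sqrt3-1/10>1$.

By \eqref{apart} we can choose $\delta>0$ so that, for $i<j$, the Euclidean
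distance from $p_j$ to $\{p:\|p-p_i\|\leq r_i\}$ exceeds $10K\delta$. We also
require $D_{10K\delta}$ to lie in the ball of norm $1/4$.

Start independent walkers $X^j$ at $p_j$, with displacements $\xi_j$. Let
$\alpha_j$ be the first time that $|\xi_j|=\delta$, and $\beta_j$ the first
time that $\|\xi_j\|=r_j$. The \emph{final arc} of $X^j$ is the part of
$X^j[0,\beta_j]$ after it was last at distance $\delta$ from $X^j_{\beta_j}$.
For $j\geq1$, compactness gives a vector $s_j$ of length $\delta$ such that
the following event $\mathcal E_j(\epsilon)$ is rich for every $\epsilon>0$:
the point $\xi_j(\beta_j)$ is within $\delta$ of $a_j$, and the displacement
of the final arc is within $\epsilon$ of $s_j$.

Now choose $H_0,\dots,H_{K-1}>0$ in turn, so that for each $j$ the event
\[
\mathcal E_j(H_{j-1}/2)\cap
\{\xi_j[\delta]\text{ reaches distance $H_j$ from }\R s_{j+1}\}
\]
is substantial. (Omit the first condition for $j=0$, and the second for
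$j=K$.) These events are independent, so their intersection is substantial. On
it, for each $j\geq1$, the final arc of $X^j$ and some initial segment of
$X^{j-1}[0,\alpha_{j-1}]$ have displacements whose determinant is at least
$\delta H_{j-1}/2$ in absolute value. They lie within $2\delta$ and $\delta$
of $p_{j-1}$ respectively. By Lemma~\ref{area}, the translations of the former
that meet the latter form a subset of $\Lambda_n\cap D_{4\delta}$ whose area
is bounded below as $n\to\infty$.

Take $\lambda_1,\dots,\lambda_K$ uniformly from $\Lambda_n\cap D_{4\delta}$,
independently of each other and of the walkers. Translate $X^j$ by
$\lambda_1+\dots+\lambda_j$. The translated walks satisfy condition (ii) of
Lemma~\ref{chain} on a substantial event. They satisfy (i) by the choice of
$\delta$. Up to time $\beta_j$, the $j$th walk stays within a distance
independent of $K$ from $-jz$ in the straight construction, and from $jz/2$ in
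the zigzag construction. After centring the picture, Lemma~\ref{chain} gives
arbitrarily long walls of bounded width, in the directions of $z$ and $-z$
respectively. If $R=-1$, the second direction follows from the first by
symmetry.
\end{proof}

Lemma~\ref{aim} suffices when $R$ has order $3$. For $R=-1$ we need two more
constructions. Use coordinates in which $b$ is horizontal, and let
$\mathcal E$ be the event that $\xi$ first leaves
$[-2,2]\times[-\frac12,\frac12]$ through the top or bottom. It is substantial
by \eqref{spread}.

\begin{lemma}\label{slide}
Suppose that $R=-1$ and $\mathcal E$ is not rich. There is $\kappa>0$ such
that, for every $\epsilon>0$, there exist $L$ and unit vectors $v,v'$ with
$|v\times v'|\geq\kappa$ for which $(\pm v,L,\epsilon L)$ and
$(\pm v',L,\epsilon L)$ are all walls.
\end{lemma}

\begin{proof}
Since $\mathcal E$ is not rich, there is $\delta\in(0,1/8)$ such that for
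every $H>0$, on all but a negligible part of $\mathcal E$, the curve
$\xi[\delta]$ stays within $H$ of $b$. Fix a large $K$, and put
\[
\mu:=\frac1{10K^2},\qquad h_j:=\frac14+2j\mu,\qquad H:=\frac{\delta\mu}{10}.
\]
Start independent walkers $X^0,\dots,X^K$ at $0$. Let $\alpha_j$ and $\beta_j$
be the exit times of $X^j$ from $D_\delta$ and from $[-2,2]\times[-h_j,h_j]$.
By the symmetry $R=-1$, it is substantial that, for all $j$, the second exit
is through the top and $X^j[0,\alpha_j]$ stays within $H$ of $b$. We work on
this event.

Consider the part of $X^j[0,\beta_j]$ after its last visit to height
$h_j-\mu$. Call $\lambda\in\Lambda_n$ \emph{good for $j$} if the translate of
this part by $\lambda$ meets $X^{j-1}[0,\alpha_{j-1}]$. The displacements of
these two paths have determinant at least $(\delta-H)\mu-4H>\delta\mu/3$ in
absolute value. By Lemma~\ref{area}, the good translations have area at least
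$\delta\mu/(6k^2)$. They lie in the rectangle
\[
Q_j:=[-3,3]\times[-h_j-\mu/4,\,-h_j+5\mu/4].
\]
Its height is $3\mu/2$. So the leftmost third and the rightmost third of the
good translations are separated horizontally by at least
$\kappa_0:=\delta/(40k^2)$. Note that $\kappa_0$ does not depend on $K$.

Cut $Q_j$ into $6K$ columns of width $1/K$. There are finitely many ways to
choose two columns for each $j$. Hence there are deterministic columns, with
horizontal centres $c_j$ and $c'_j\geq c_j+\kappa_0/2$, such that on a
substantial event every chosen column contains good translations of area at
least $\delta\mu/(120Kk^2)$.

Take independent uniform lattice points $\lambda_j$ in the columns centred at
$c_j$, and translate $X^j$ by $\lambda_1+\dots+\lambda_j$. Then condition (ii)
of Lemma~\ref{chain} holds on a substantial event. So does (i), because the
$j$th walk starts at least $h_{j-1}+3\mu/4$ below the previous one. Up to time
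$\beta_j$, it stays within distance $10$ of $(c_1+\dots+c_j,-j/4)$. The same
holds for the columns centred at $c'_j$. In either case we may retain only the
walks with indices in a given interval.

Let $\epsilon'>0$. For a suitable large $K$, there is an interval of length
$N\geq1/\epsilon'$ on which the partial sums of both $(c_j)$ and $(c'_j)$ are
within $\epsilon'N$ of their linear interpolations between its endpoints. To
see this, rescale both sequences of partial sums by $1/K$ in time and space.
Along a subsequence of $K$ they converge uniformly to two Lipschitz functions.
Take a short interval around a point where both limits are differentiable.

On this interval the two chains follow directions $(c,-1/4)$ and $(c',-1/4)$,
where $|c|,|c'|\leq3$ and $c'-c\geq\kappa_0/2$. The corresponding unit vectors
satisfy $|v\times v'|\geq\kappa_0/80$. For small $\epsilon'$,
Lemma~\ref{chain} and symmetry give walls in the directions $\pm v,\pm v'$
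with $L=N/10$ and half-width $\epsilon'N+20$. This half-width is at most
$210\epsilon'L$.
\end{proof}

\begin{lemma}\label{stairs}
Suppose that $R=-1$. For every $\kappa>0$ there is $\epsilon>0$ with the
following property. If $(v,L,\epsilon L)$ and $(v',L,\epsilon L)$ are needles
and $|v\times v'|\geq\kappa$, then there are three pairwise non-parallel wall
directions.
\end{lemma}

\begin{proof}
Take $L$ as the unit of length, and let $\ell,\ell'\in\{1/4,1/2\}$. Let
$(v_j,\ell_j)$ be $(v,\ell)$ for even $j$ and $(v',\ell')$ for odd $j$. Define
a staircase by $q_0:=0$ and $q_{j+1}:=q_j-\ell_jv_j$. For $0\leq j\leq K$,
start independent walkers $X^j$ at $p_j:=q_{j+1}-v_j/4$. Let $\alpha_j$ and
$\beta_j$ be the first times that $X^j$ has advanced by $3/8$ and by $1$ in
direction $v_j$. It is substantial that each $X^j[0,\beta_j]$ lies in
$T_j:=p_j+B(v_j,2,2\epsilon)$.

For $i<j$, the axis of $T_i$ is either parallel to that of $T_j$ at distance
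at least $\kappa/4$, or crosses it at least $1/2$ ahead of $p_j$. For small
$\epsilon$ this gives condition (i) of Lemma~\ref{chain}. Condition (ii) holds
because $X^j[0,\beta_j]$ and $X^{j-1}[0,\alpha_{j-1}]$ cross the parallelogram
$T_j\cap T_{j-1}$ between different pairs of opposite sides. Since $K$ is
arbitrary and $R=-1$, the direction of $\ell v+\ell'v'$ is a wall direction.
The ratio $\ell/\ell'$ takes three values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Suppose that alternative (i) fails. By Lemma~\ref{confine}, if $v$ is a wall
direction and $\epsilon>0$, then for all large $L$ one of
$(\pm v,L,\epsilon L)$ is a needle.

First let $R$ have order $3$. If some line is flat, there are needles
$(v,L,\epsilon L)$ with $\epsilon$ arbitrarily small. If no line is flat,
compactness gives accessible points of every Euclidean norm. Lemma~\ref{aim}
then gives a wall direction, and again there are such needles. In both cases,
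apply Lemma~\ref{triangle} to $v,Rv,R^2v$.

Now let $R=-1$, so that the sign of a needle is immaterial. We claim that the
hypothesis of Lemma~\ref{stairs} holds for some $\kappa$. This is immediate if
two lines are flat. Otherwise fix a line $b$ such that no other line is flat.
If $\mathcal E$ is not rich, the claim follows from Lemmas~\ref{slide}
and~\ref{confine}.

Suppose that $\mathcal E$ is rich. Use the norm with unit ball
$[-4,4]\times[-\frac12,\frac12]$. For $r\in(\frac12,1)$, on $\mathcal E$ the
curve first reaches norm $r$ at height $\pm r/2$. By compactness and
Lemma~\ref{aim}, there is a wall direction $v\notin b$. The line $\R v$ is not
flat. So there is $H>0$ such that, except on a negligible event, $\xi[1]$
reaches distance $H$ from it. Repeating the argument for the norm with unit
ball $B(v,2,H)$ gives a wall direction not parallel to $v$. The two wall
directions give arbitrarily thin needles of a common length, which proves the
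claim.

By Lemma~\ref{stairs} there are three pairwise non-parallel wall directions.
With suitable signs they are the directions of the sides of an oriented
triangle. They too give arbitrarily thin needles of a common length, so
Lemma~\ref{triangle} applies.
\end{proof}

\section{Recurrence}

When the only rotation has order $2$, the walk might spread much faster in one
direction than in another. We compensate for this by the choice of $A_n$. The
normalization is of the kind used in Tyler's estimator of scatter
\cite{tyler}.

\begin{lemma}\label{normalize}
Suppose that, for each strip and each starting vertex, the rotor walk almost
surely leaves the strip. Then the maps $A_n$ can be chosen to satisfy
\eqref{spread}.
\end{lemma}

\begin{proof}
Identify the plane with $\mathbb C$. Let $Y$ be the unscaled displacement
curve of the walk started in a uniformly chosen orbit. Fix $n$, and let $M>n$.
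For $\zeta=|\zeta|e^{2i\theta}$ in the closed unit disc, let $A^\zeta$ be the
linear map that multiplies $e^{i\theta}$ by $1/M$, and $ie^{i\theta}$ by
$(1-|\zeta|)/M+|\zeta|/n$. It depends continuously on $\zeta$, and has norm at
most $1/n$. Let $se^{i\phi(\zeta,s)}$ be the first point of $A^\zeta Y$ of
modulus $s$, and define
\[
\Phi(\zeta):=\int_1^2\E\,e^{2i\phi(\zeta,s)}\,ds.
\]
Given $Y$ and $\zeta$, for all but countably many $s$ the modulus of
$A^\zeta Y$ exceeds $s$ arbitrarily soon after first reaching it. For such
$s$, the first point of modulus $s$ is continuous at $\zeta$. So $\Phi$ is
continuous, by bounded convergence.

Consider the probability that $Y$ reaches modulus $\sqrt M$ while staying
within distance $2n$ of $\R e^{i\theta}$. As $M\to\infty$ it tends to $0$
uniformly in $\theta$. Otherwise, taking a convergent sequence of angles, we
would find that with positive probability $Y$ stays forever within distance
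$2n+1$ of the limiting line. It follows that $\Phi(\zeta)\to-\zeta$ uniformly
on the unit circle. For large $M$, therefore, $\Phi$ has winding number $1$ on
this circle, and vanishes at some $\zeta$ in the disc.

Put $A_n:=A^\zeta$, and let $s$ be uniform on $[1,2]$. For every angle $\psi$,
the variable $\sin^2(\phi(\zeta,s)-\psi)$ has mean $1/2$, and so exceeds $1/4$
with probability at least $1/3$. Hence $\xi[2]$ reaches distance more than
$1/2$ from any given line through $0$ with probability at least $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
If $m\geq3$, let $A_n$ be multiplication by $1/n$. For $m\in\{3,6\}$ take $R$
of order $3$. For $m=4$ take $R=-1$. In that case \eqref{spread} holds, since
by fourfold symmetry the endpoint of $\xi[1]$ is at distance at least
$1/\sqrt2$ from a given line through $0$ with probability at least $1/2$. If
$m=2$, take $A_n$ from Lemma~\ref{normalize}. In each case
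Proposition~\ref{main} applies.

By \cite[Theorem~1 and Corollary~6]{ah}, recurrence of the rotor walk does not
depend on the starting vertex, and is a tail event. The same holds for the
backward walk, which is an anticlockwise rotor walk with each initial rotor
shifted by one step.

Suppose that the rotor walk is almost surely transient. Then it has a last
return to its starting vertex, and since $\|A_n\|\to0$, alternative (i) fails.
So alternative (ii) holds. Hence there is $c>0$ such that, for every $r$, with
probability at least $c$ the vertices in the unscaled disc of radius $r$ have
a reflector or a backward reflector. Both properties are decreasing in $r$, so
with probability at least $c$ one of them holds for all $r$. By
Lemma~\ref{next}, the first would make the rotor walk recurrent, and the
second makes the backward walk recurrent. Thus the backward walk is recurrent
with positive probability, and hence almost surely.
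\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:uniform}]
We first check the condition on strips. Given a strip, take a finite
self-avoiding path that crosses a much wider parallel strip. It has infinitely
many disjoint $\Lambda$-translates that cross the given strip, tending to
infinity in both directions. For each translate, independently and with the
same positive probability, the first exit at every vertex except the last
points along the path. Almost surely this happens for translates on both sides
of the starting vertex. A walk that stays in the strip is unbounded, so it
must meet one of them. At its first visit it is carried along the path and out
of the strip.

By Theorem~\ref{T:general}, the rotor walk or the backward walk is almost
surely recurrent. The reflection maps the law of the backward walk to that of
the rotor walk, so both are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:z2}]
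The mean is zero exactly when opposite directions have equal probabilities. So
the law is invariant under rotation by $\pi$. If all four probabilities are
positive, the condition on strips follows as in the last proof.

Otherwise we may assume that the first exits are east or west, with equal
probabilities. The same argument, with horizontal paths, deals with all strips
that are not horizontal. For a horizontal strip, use two adjacent vertical
segments that cross it, with all first exits pointing from one segment to the
other. A walk that first meets this pair in the western segment steps east,
west and then south, and repeats this until it leaves the strip. A walk that
first meets it in the eastern segment is carried north in the same way.

Thus Theorem~\ref{T:general} applies. Reflection in a diagonal reverses the
sense of rotation, and has the same effect on the law of a rotor as a quarter
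turn. It therefore maps the law of the backward walk to that of the rotor
walk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:log}]
Let $r_n\to\infty$ be any sequence, and let $A_n$ be multiplication by
$1/r_n$. As in the proof of Theorem~\ref{T:general}, Proposition~\ref{main}
applies. If alternative (ii) holds, then by the reflection symmetry it holds
with a reflector, and Lemma~\ref{next} gives alternative (i). So alternative
(i) holds for every such sequence.

Start the unscaled walk in a uniformly chosen orbit. We claim that there is
$C$ such that, for all $r\geq C$, with probability at least $1/C$ an excursion
ends between the first times that the walk reaches distances $r/C$ and $Cr$.
Otherwise a counterexample $r_n$ for each $C=n$ would give a sequence for
which alternative (i) fails.

Let $N_o(r)$ be the number of excursions that the walk from $o$ completes
before reaching distance $r$. Summing over disjoint ranges of scales shows
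that the average of $\E N_o(r)$ over the $k$ orbits is at least a constant
times $\log r$, for large $r$.

It remains to compare starting vertices. Let $u$ be the odometer after $N$
excursions from $o$, and let $o'$ be a neighbour of $o$. By
\cite[Lemma~8]{ah}, no directed edge is traversed twice in one excursion. So
each excursion traverses $(o',o)$ exactly once, and $u(o')\geq(N-1)d_{o'}$. By
Lemma~\ref{least}, the walk from $o'$ completes $N-1$ excursions within the
support of $u$. Hence $N_{o'}(r+C')\geq N_o(r)-1$ for a constant $C'$. Since
$G$ is connected and has finitely many orbits, the logarithmic bound holds for
every starting vertex.
\end{proof}

\section*{Open Questions}

\begin{ilist}
\item Can the reflection be omitted from Theorem~\ref{T:uniform}? On the snub
hexagonal lattice, Theorem~\ref{T:general} gives recurrence for at least one
sense of rotation, but does not say which.
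\item Under the hypotheses of Theorem~\ref{T:uniform}, does the walk visit of
order $t^{2/3}$ vertices in $t$ steps, as it does on $\Z^2$ \cite{bp}? One
would need to improve $\log r$ to $r$ in Theorem~\ref{T:log}.
\item Is the walk on $\Z^2$ with uniform rotors recurrent when the exits cycle
through north, south, east, west? The proof of Lemma~\ref{barrier} does not
apply to this order.
\end{ilist}

\begin{thebibliography}{99}

\bibitem{ah-trees}
O.~Angel and A.~E. Holroyd.
Rotor walks on general trees.
\emph{SIAM J. Discrete Math.}, 25(1):423--446, 2011.

\bibitem{ah}
O.~Angel and A.~E. Holroyd.
Recurrent rotor-router configurations.
\emph{J. Comb.}, 3(2):185--194, 2012. arXiv:1101.2484.

\bibitem{bp}
A.~Bou-Rabee and Y.~Peres.
Eulerian walkers on $\Z^2$ have range exponent $2/3$.
arXiv:2608.23545, 2026.

\bibitem{ccg}
M.~Chan, T.~Church, and J.~A. Grochow.
Rotor-routing and spanning trees on planar graphs.
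arXiv:1308.2677, 2013.

\bibitem{fglp}
L.~Florescu, S.~Ganguly, L.~Levine, and Y.~Peres.
Escape rates for rotor walk in $\Z^d$.
arXiv:1301.3521, 2013.

\bibitem{flp}
L.~Florescu, L.~Levine, and Y.~Peres.
The range of a rotor walk.
arXiv:1408.5533, 2014.

\bibitem{glpz}
G.~P. Giacaglia, L.~Levine, J.~Propp, and L.~Zayas-Palmer.
Local-to-global principles for rotor walk.
arXiv:1107.4442, 2011.

\bibitem{hlmppw}
A.~E. Holroyd, L.~Levine, K.~M\'esz\'aros, Y.~Peres, J.~Propp, and D.~B. Wilson.
Chip-firing and rotor-routing on directed graphs.
In \emph{In and Out of Equilibrium 2}, pages 331--364. Birkh\"auser, 2008.

\bibitem{ks}
R.~Kaiser and E.~Sava-Huss.
Random rotor walks and i.i.d.\ sandpiles on Sierpi\'nski graphs.
arXiv:2210.00810, 2022.

\bibitem{ppp}
Vl.~V. Papoyan, V.~S. Poghosyan, and V.~B. Priezzhev.
A loop reversibility and subdiffusion of the rotor-router walk.
arXiv:1501.02580, 2015.

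\bibitem{pps}
A.~M. Povolotsky, V.~B. Priezzhev, and R.~R. Shcherbakov.
Dynamics of Eulerian walkers.
\emph{Phys. Rev. E}, 58:5449--5454, 1998.

\bibitem{pddk}
V.~B. Priezzhev, D.~Dhar, A.~Dhar, and S.~Krishnamurthy.
Eulerian walkers as a model of self-organized criticality.
\emph{Phys. Rev. Lett.}, 77:5079--5082, 1996.

\bibitem{tyler}
D.~E. Tyler.
A distribution-free $M$-estimator of multivariate scatter.
\emph{Ann. Statist.}, 15(1):234--251, 1987.

\end{thebibliography}

\end{document}
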